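\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage[marginratio=1:1, total={6in, 8.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\QNM}{QNM}

\title[Weyl law for Schwarzschild QNM]{An elementary proof of the Weyl law for Schwarzschild quasinormal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stucker's Weyl law for the quasinormal modes (QNM) of a Schwarzschild black hole in a small sector below the real axis, and improve the remainder from $o(\lambda^3)$ to $\bigO(\lambda^2)$. One summation by parts in Leaver's three-term recurrence shows that the QNM at angular momentum $\ell$ in the sector have modulus at least a constant times $\ell+\frac12$. We then locate the QNM by combining conservation of flux with a WKB approximation along a single contour. Only classical facts about ordinary differential equations are used. In particular, the proof does not rely on the asymptotics of Hitrik and Zworski.
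\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to count the quasinormal modes (QNM) of a Schwarzschild black hole by elementary means. After a Fourier transform in time and separation of the angular variables, the scalar wave equation outside a black hole of mass $m$ reduces to the Regge--Wheeler operators
\begin{equation}
\label{rw}
    P_\ell(\sigma) = D_x^2 + V_\ell(x) - \sigma^2, \qquad V_\ell = \Bigl(1-\frac{2m}{r}\Bigr)\Bigl(\frac{\ell(\ell+1)}{r^2} + \frac{2m}{r^3}\Bigr), \qquad \ell\in\N_0.
\end{equation}
Here $x\in\R$ and $r\in(2m,\infty)$ are related by $dr/dx = 1-2m/r$. For $0\neq\chi\in C_c^\infty(\R)$, the cutoff resolvent $\chi P_\ell(\sigma)^{-1}\chi$ continues meromorphically from $\Im\sigma>0$ across the positive real axis, see \cite{BMB93,SBZ97} or \S\ref{section_jost}. Its poles form the set $\QNM_\ell$ of quasinormal modes at angular momentum $\ell$. Write
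\[\Lambda_\theta = \{\sigma\in\C\setminus\{0\},\ \arg\sigma\in[-\theta,0]\},\]
and let $N_\theta(\lambda)$ be the number of QNM in $\Lambda_\theta\cap\{|\sigma|\leq\lambda\}$, where a pole in $\QNM_\ell$ is counted with $2\ell+1$ times its order. (All but finitely many poles in the sector turn out to be simple, with residue of rank one, so other conventions at multiple poles give the same asymptotics.)

\begin{thm}
\label{thm_counting}
    For every sufficiently small $\theta>0$,
    \[N_\theta(\lambda) = C_{\theta,m}\lambda^3 + \bigO(\lambda^2), \quad\text{as }\lambda\to\infty.\]
    The constant is given by \eqref{constant} and satisfies $C_{\theta,m} = 54\sqrt{3}\,m^3\theta + \bigO(\theta^3)$.
\end{thm}

With remainder $o(\lambda^3)$, and error $\bigO(\theta^2)$ in the constant, this is the main theorem of Stucker \cite[Thm.\ 1.1]{Stu26}. It completed a line of work begun by S\'a Barreto--Zworski \cite{SBZ97}, who found a lattice of QNM in strips below the real axis. Using analytic microlocal analysis, Hitrik--Zworski \cite{HZ24} described all points of $\QNM_\ell\cap\Lambda_\theta$ with $|\sigma|\geq\epsilon\ell$, for large $\ell$. This gave the cubic lower bound, and left open whether there are further QNM with $|\sigma|\ll\ell$.

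Stucker showed that there are none \cite[Thm.\ 1.2]{Stu26}. His argument has three components: a new semiclassical scattering-b pseudodifferential calculus near infinity, a frequency dependent complex scaling due to Zworski near the horizon, and the low energy theory of \cite{Stu24} for bounded $\sigma$. We replace all three by the following inequality, which holds at every angular momentum and in the whole right half-plane.

\begin{thm}
\label{thm_exclusion}
    Let $\ell\in\N_0$. Every $\sigma\in\QNM_\ell$ with $\Re\sigma>0$ satisfies
    \[\bigl(1+\sin(\arg\sigma)\bigr)\bigl(\ell(\ell+1) + 4m|\sigma|\bigr) \leq 104\,m^2|\sigma|^2.\]
    In particular, $|\sigma|\geq(\ell+\frac12)/(26m)$ for all $\sigma\in\QNM_\ell\cap\Lambda_{\pi/6}$.
\end{thm}

To prove this, we expand a resonant state in powers of $1-2m/r$. The expansion goes back to Jaff\'e \cite{Jaf34}, and the three-term recurrence for its coefficients is the basis of Leaver's algorithm for computing QNM \cite{Lea85}; see Gajic--Warnick \cite{GW19} for a rigorous study of that algorithm in a model problem. Our observation is that the recurrence has a coercive energy identity when $m|\sigma|\ll\ell+\frac12$. Since both boundary conditions are built into the expansion, the horizon and infinity need no separate treatment.

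Together with \cite[Thm.\ 2]{HZ24}, the bounds of \S\ref{section_exclusion} already yield the Weyl law as stated in \cite{Stu26}. However, the part of \cite{HZ24} needed for counting also has a short proof, which we include. The QNM are the zeros of the reciprocal $a(\sigma)$ of the transmission coefficient. Conservation of flux expresses $a(\sigma)\overline{a(\bar\sigma)}$ through a second connection coefficient $b(\sigma)$. Unlike $a$, the coefficient $b$ can be computed along a contour which stays away from the turning points, even when these merge at the photon sphere. The outcome is Kemble's barrier penetration formula \cite{Kem35}, at complex frequencies. The use of flux conservation in this way is classical, see \cite{Kem35,FF65}. Ramond \cite{Ram96} analyzed scattering near a barrier top rigorously by the exact WKB method, and Schutz--Will \cite{SW85} applied WKB theory at the barrier top to black holes.

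\begin{rmk}
    The papers \cite{Stu26,HZ24} contain further results which the Weyl law does not require and which we do not reprove. These include the uniform resolvent bounds of \cite{Stu26} and the exponentially accurate quantization rule of \cite{HZ24}.
\end{rmk}

\subsection{Outline of the paper}
\begin{itemize}
    \item In \S\ref{section_setup}, we recall the Jost solutions and the coefficients $a$ and $b$. The only results quoted without proof are the textbook descriptions of solutions near a regular singular point and near an irregular singular point of rank one.
    \item In \S\ref{section_exclusion}, we prove Thm.\ \ref{thm_exclusion}, and exclude frequencies above the top of the potential barrier by an integration by parts.
    \item In \S\ref{section_barrier}, we prove Kemble's formula in the remaining frequency range, read off the positions of the QNM, and deduce Thm.\ \ref{thm_counting}.
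\end{itemize}

\section{The Regge--Wheeler equation}
\label{section_setup}

This section collects standard material. Since the QNM scale like $1/m$, we may set $2m=1$. We normalize $x$ so that it vanishes at the photon sphere $r=\frac32$, and write
\[x = r-\tfrac32+\log(2r-2), \qquad p = 1-\frac1r, \qquad L = \ell(\ell+1), \qquad \nu = \ell+\tfrac12.\]
With $W = p(1-p)^2$ and $W_1 = (\frac34-p)W$, we have
\begin{equation}
\label{potential}
    \frac{dp}{dx} = W, \qquad V_\ell = (L+1-p)W = \nu^2W + W_1.
\end{equation}
On the real axis, $xW'(x)\leq0$, and $W$ attains its maximum $\omega_0^2$ only at $x=0$, where $\omega_0 = 2/\sqrt{27}$.

\subsection{The equation in the complex domain}

\begin{lemma}
\label{lemma_domain}
    For $A$ large and $\delta_0>0$ small, $r(x)$ extends holomorphically to the simply connected domain
    \[\Omega = \{|\Re x|>A\}\cup\{|\Im x|<\delta_0\},\]
    and $p$ is bounded on $\Omega$. For $\Re x<-A$, we have $r = 1+\bigO(e^{\Re x})$ and $W = \bigO(e^{\Re x})$. For $\Re x>A$, we have $r = x+\bigO(\log|x|)$ and $W = \bigO(|x|^{-2})$. Moreover, $W_1$, $W'$ and $W''$ are $\bigO(|W|)$ on $\Omega$.
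\end{lemma}
\begin{proof}
    For $\Re x\ll0$, apply the inverse function theorem to $e^x = 2(r-1)e^{r-3/2}$ at $r=1$. For $\Re x\gg0$, Rouch\'e's theorem shows that $r-x = \frac32-\log(2r-2)$ has exactly one root in the disc $|r-x|<\frac12|x|$, since the right-hand side is $\bigO(\log|x|)$ there. In between, use that $r(x)>1$ is real analytic. The last claim follows from \eqref{potential}.
\end{proof}

Thus all solutions of $P_\ell(\sigma)u=0$ extend to $\Omega$. We will use the Liouville--Green (WKB) approximation in the following form, cf.\ \cite[Ch.\ 6]{Olv74}.

\begin{lemma}
\label{lemma_wkb}
    Let $\gamma\subset\Omega$ be a simple polygonal path which ends at infinity, and may also start there. Let $k$ be holomorphic and non-vanishing near $\gamma$, and let $\phi$ be a primitive of $k$ such that $\Im\phi$ is non-decreasing along $\gamma$. Suppose that
    \[\varepsilon = \int_\gamma\Bigl|\frac qk\Bigr|\,|dx|<\infty, \qquad\text{where}\quad q = V_\ell-\sigma^2+k^2-k^{1/2}(k^{-1/2})''.\]
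    Then $P_\ell(\sigma)u=0$ has a solution $k^{-1/2}e^{i\phi}h$ with $|h-1|\leq e^\varepsilon-1$ on $\gamma$ and $h\to1$ at the terminal end of $\gamma$.
\end{lemma}
\begin{proof}
    With $w = k^{-1/2}e^{i\phi}$, the function $wh$ is a solution if and only if $(w^2h')' = w^2qh$. Differentiating twice shows that this holds for a bounded solution of
    \begin{equation}
    \label{volterra}
        h(x) = 1+\frac{1}{2i}\int_x^\infty\bigl(e^{2i(\phi(x')-\phi(x))}-1\bigr)\frac{q(x')}{k(x')}h(x')\,dx',
    \end{equation}
    where we integrate along $\gamma$. The exponential has modulus at most one. Hence \eqref{volterra} can be solved by iteration, the $j$-th term being bounded by $\frac{1}{j!}\bigl(\int_x^\infty|q/k|\,|dx'|\bigr)^j$.
\end{proof}

\subsection{Jost solutions and quasinormal modes}
\label{section_jost}
From now on, $\Re\sigma>0$. We write $F^*(x,\sigma) = \overline{F(\bar x,\bar\sigma)}$, and similarly for functions of one variable. This operation maps solutions of $P_\ell(\sigma)u=0$ to solutions.

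In the variable $r$, the equation has a regular singular point at $r=1$ with exponents $\pm i\sigma$. Since $2i\sigma\notin\Z$, the Frobenius method \cite[Ch.\ 5]{Olv74} gives a solution
\begin{equation}
\label{jost_horizon}
    v = e^{-i\sigma x}g(r,\sigma), \qquad g \text{ holomorphic in } \{|r-1|<1\}\times\{\Re\sigma>0\}, \quad g(1,\sigma)=1.
\end{equation}
At $r=\infty$, there is an irregular singular point of rank one, with formal solutions $e^{\pm i\sigma r}r^{\pm i\sigma}(1+\cdots)$. By \cite[Ch.\ 7, \S2]{Olv74}, there is a solution $u$ with a full asymptotic expansion
\begin{equation}
\label{jost_infinity}
    e^{-i\sigma x}u \sim 1+\sum_{j\geq1}c_jr^{-j}, \qquad r\to\infty,
\end{equation}
in closed subsectors of $-\pi<\arg\sigma+\arg r<2\pi$. In particular, \eqref{jost_infinity} holds for $|\arg r|\leq\frac\pi2+\eta$, for some $\eta=\eta(\sigma)>0$. By Cauchy's estimates, it can be differentiated term by term in $|\arg r|\leq\frac\pi2$.

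On a ray in $\{\Re x>A\}$ along which $\Im(\sigma x)\to+\infty$, the solution $u$ decays and $u^*$ grows. So $u$ is the only solution with $e^{-i\sigma x}u\to1$ along such a ray. Taking an upward vertical ray and $k=\sigma$ in Lemma \ref{lemma_wkb}, we see that $u$ is holomorphic in $\sigma$, because the iteration converges locally uniformly.

We define holomorphic functions $a(\sigma)$ and $b(\sigma)$, which also depend on $\ell$, by
\begin{equation}
\label{connection}
    u = av^*+bv.
\end{equation}

\begin{lemma}
\label{lemma_flux}
    In $\Re\sigma>0$, the QNM at angular momentum $\ell$ are the zeros of $a$, with the same orders. We have
    \begin{equation}
    \label{flux}
        aa^* = 1+bb^*,
    \end{equation}
    and $a(\sigma)\neq0$ for $\Im\sigma\geq0$. Equivalently, $a^*(\sigma)\neq0$ for $\Im\sigma\leq0$.
\end{lemma}
\begin{proof}
    Write $[u,v] = uv'-u'v$. Letting $x\to\pm\infty$ gives $[u,u^*] = [v^*,v] = -2i\sigma$. Inserting \eqref{connection} and $u^* = a^*v+b^*v^*$ proves \eqref{flux}. For real $\sigma$, this gives $|a|\geq1$. For $\Im\sigma>0$, a zero of $a$ would make $u$ an $L^2$ eigenfunction of the self-adjoint operator $D_x^2+V_\ell$ with non-real eigenvalue $\sigma^2$, which is impossible.

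    Since $[u,v] = -2i\sigma a$, the integral kernel of $P_\ell(\sigma)^{-1}$ for $\Im\sigma>0$ is
    \[\frac{u(\max(x,x'))\,v(\min(x,x'))}{-2i\sigma a(\sigma)}.\]
    This formula continues the cutoff resolvent to $\Re\sigma>0$. As neither $u$ nor $v$ vanishes on an interval, the poles are exactly the zeros of $a$, with the same orders. At a simple zero, $u=bv$ and the residue has rank one.
\end{proof}

\section{Exclusion of low and high frequencies}
\label{section_exclusion}

In this section, two energy identities confine $\sigma/\nu$, for $\sigma\in\QNM_\ell\cap\Lambda_\theta$, to a neighborhood of the interval
\[I = [\tfrac1{13},\omega_0].\]

\subsection{Low frequencies and Leaver's recurrence}

\begin{proof}[Proof of Thm.\ \ref{thm_exclusion}]
    Suppose that $a(\sigma)=0$, so that $u=bv$. Put $\kappa = -2i\sigma$, which satisfies $\arg\kappa\in(-\pi,0)$, and define $f\not\equiv0$ by
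    \[u = e^{i\sigma x}p^\kappa f(p).\]
    By \eqref{potential}, the function $p^\kappa f$ is annihilated by
    \[T = \partial_p\,p(1-p)^2\partial_p-\kappa\partial_p-(L+1-p).\]

    We first show that the Taylor coefficients of $f$ decay rapidly. By \eqref{jost_horizon}, $f = b\,(e^x/p)^\kappa g$. Since $e^x/p = 2re^{r-3/2}$, this is holomorphic near $p=0$. The only other finite singular point of $T$ is $p=1$, so $f$ is holomorphic in $\C\setminus[1,\infty)$. The disc $|p|<1$ corresponds to the half-plane $\Re r>\frac12$. There, \eqref{jost_infinity} gives an expansion of $f$ in powers of $1/r = 1-p$ as $p\to1$, which can be differentiated. Hence all derivatives of $f$ are bounded on the unit disc, and
    \[f(p) = \sum_{n\geq0}f_np^n, \qquad f_n = \bigO(n^{-N}) \text{ for every } N.\]
    We rescale $f$ so that $\sum|f_n|^2=1$, and set $f_{-1}=0$ and $d_n = f_n-f_{n-1}$.

    A direct computation gives
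    \[Tp^s = s(s-\kappa)p^{s-1}-\bigl(s^2+(s+1)^2+L\bigr)p^s+(s+1)^2p^{s+1}.\]
    Setting the coefficient of $p^{n+\kappa}$ in $T(p^\kappa f)$ equal to zero, we obtain Leaver's recurrence in the form
    \[(n+1)(n+1+\kappa)\,d_{n+1}-(n+\kappa)^2d_n = \bigl(L+\kappa(n+1+\kappa)\bigr)f_n, \qquad n\geq0.\]
    Multiply by $\overline{f_n}$ and sum over $n\geq0$. After a shift of the index, the first term becomes $\sum n(n+\kappa)d_n(\overline{f_n}-\overline{d_n})$. Rearranging, we find
    \begin{equation}
    \label{energy}
        \sum(n^2+\kappa n)|d_n|^2+\sum\bigl(L+\kappa(n+1)\bigr)|f_n|^2 = -\kappa\sum nd_n\overline{f_n}-\kappa^2\sum(d_n+f_n)\overline{f_n}.
    \end{equation}

    Now multiply \eqref{energy} by $e^{-\frac i2\arg\kappa}$ and take real parts. On the left, this replaces $1$ by $c$ and $\kappa$ by $c|\kappa|$, where $c = \cos(\frac12\arg\kappa)\in(0,1]$. On the right, we use the Cauchy--Schwarz inequality. With $X^2 = \sum n^2|d_n|^2$, this gives
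    \[c\,\bigl(X^2+L+|\kappa|\bigr) \leq |\kappa|X+3|\kappa|^2 \leq cX^2+\Bigl(\frac1{4c}+3\Bigr)|\kappa|^2.\]
    Thus $c^2(L+|\kappa|)\leq\frac{13}4|\kappa|^2$. Since $2c^2 = 1+\sin(\arg\sigma)$ and $|\kappa|=2|\sigma|$, we arrive at
    \[\bigl(1+\sin(\arg\sigma)\bigr)\bigl(L+2|\sigma|\bigr)\leq26|\sigma|^2.\]
    For $\sigma\in\Lambda_{\pi/6}$, it follows that $L+2|\sigma|\leq52|\sigma|^2$. Hence $|\sigma|\geq\frac1{26}$, and so $\nu^2 = L+\frac14\leq\frac{13}4(L+2|\sigma|)\leq169|\sigma|^2$. Replacing $\sigma$ by $2m\sigma$ gives the theorem for general $m$.
\end{proof}

\subsection{Frequencies above the barrier}
The upper bound is a virial argument on a rotated line; compare \cite[\S2.2]{HZ24}.

\begin{prop}
\label{prop_localization}
    There is $C>0$ such that for all small $\theta>0$, all $\ell\in\N_0$ and all $\sigma\in\QNM_\ell\cap\Lambda_\theta$,
    \[\frac1{13}\leq\frac{|\sigma|}{\nu}\leq\omega_0+C\bigl(\sqrt\theta+\nu^{-2}\bigr).\]
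    In particular, $\QNM_\ell\cap\Lambda_\theta$ is finite for each $\ell$.
\end{prop}
\begin{proof}
    The lower bound is Thm.\ \ref{thm_exclusion}. For the upper bound, put $\beta=\sqrt\theta>\theta$ and $\psi(s) = u(e^{i\beta}s)$, $s\in\R$. Since $u=bv$ and $\Im(e^{i\beta}\sigma)>0$, both $\psi$ and $\psi'$ decay exponentially as $s\to\pm\infty$. Integration by parts gives
    \[\int_\R|\psi'|^2+e^{2i\beta}\bigl(V_\ell(e^{i\beta}s)-\sigma^2\bigr)|\psi|^2\,ds = 0.\]
    Taking imaginary parts, we find
    \begin{equation}
    \label{virial}
        |\sigma|^2\sin(2\beta-2\beta^2)\leq\sup_{s\in\R}\,\Im\bigl(e^{2i\beta}V_\ell(e^{i\beta}s)\bigr).
    \end{equation}
    By Lemma \ref{lemma_domain}, $W(e^{i\beta}s)$ and $W_1(e^{i\beta}s)$ are holomorphic and bounded for $\beta$ in a fixed complex disc around $0$, uniformly in $s\in\R$. Taylor's formula therefore gives, uniformly in $s$,
    \[\Im\bigl(e^{2i\beta}V_\ell(e^{i\beta}s)\bigr) = \beta\nu^2\bigl(2W(s)+sW'(s)+\bigO(\beta)\bigr)+\bigO(\beta).\]
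    Since $2W+sW'\leq2\omega_0^2$, dividing \eqref{virial} by $\sin(2\beta-2\beta^2) = 2\beta(1+\bigO(\beta))$ yields $|\sigma|^2\leq(\omega_0^2+C\beta)\nu^2+C$, which implies the upper bound. Finally, $a\not\equiv0$ has only finitely many zeros in a compact subset of $\{\Re\sigma>0\}$.
\end{proof}

\section{Quasinormal modes generated by the photon sphere}
\label{section_barrier}

It remains to study $\sigma=\nu\omega$ for large $\ell$ and $\omega$ near $I$. We will compute $b$, and recover the zeros of $a$ from \eqref{flux}.

\subsection{Kemble's formula}
The barrier is described by the identity
\begin{equation}
\label{square}
    \omega_0^2-W = y^2, \qquad y = (p-\tfrac13)(\tfrac43-p)^{1/2}.
\end{equation}
On the real axis, $y' = \frac32(1-p)(\frac43-p)^{-1/2}W>0$. Also, $y(0)=0$ and $y'(0)=\omega_0^2$.

Fix $R>A$ so large that $|W|\leq\frac12\cdot13^{-2}$ for $|\Re x|\geq R$. Since $y'>0$ on $[-R,R]$, we can then fix $\delta\in(0,\delta_0)$ so that $y$ is holomorphic, with $\Im y>0$, on the rectangle
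\[B = \{|\Re x|\leq R,\ 0<\Im x\leq\delta\},\]
and $\pm\Re y>0$ on its sides $\Re x=\pm R$. Our contour consists of the top of $B$ and two rays going upward:
\[\gamma(s) = s+i\delta+i\max(|s|-R,0), \qquad s\in\R.\]

\begin{lemma}
\label{lemma_contour}
    There are a neighborhood $U = \{\operatorname{dist}(\omega,I)<\eta_0\}\subset\{|\arg\omega|<\frac\pi4\}$ of $I$, a constant $c_0>0$, and a holomorphic branch of $\xi = (\omega^2-W(x))^{1/2}$ near $\gamma\times U$, such that
    \[\Im(\xi\dot\gamma)\geq c_0 \text{ on } \gamma\times U, \qquad \xi = \pm\omega+\bigO(|W|) \text{ for } \pm\Re x\geq R.\]
\end{lemma}
\begin{proof}
    First let $\omega\in I$. On $B$, the function $\omega^2-W = y^2-(\omega_0^2-\omega^2)$ takes no values in $[0,\infty)$, because $y$ is not real. We let $\xi$ be its square root with $\Im\xi>0$. For $\pm\Re x\geq R$, we set $\xi = \pm\omega(1-W/\omega^2)^{1/2}$ with the principal root, so that $|\arg(\pm\xi)|\leq\frac\pi{12}$. The definitions agree on the sides of $B$: there $\Im(\xi^2) = 2\Re y\Im y$ has the sign $\pm$, so the root with $\Im\xi>0$ has $\pm\Re\xi>0$.

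    On the top of $B$, we have $\Im(\xi\dot\gamma) = \Im\xi>0$. On the rays, $\xi\dot\gamma = (\pm\xi)(i\pm1)$ has argument in $[\frac\pi6,\frac{5\pi}6]$. Thus $\Im(\xi\dot\gamma)$ has a positive lower bound on $\gamma\times I$. Since $\xi$ is bounded and bounded away from zero there, the branch and the lower bound persist for $\omega$ near $I$.
\end{proof}

\begin{prop}
\label{prop_kemble}
    There is a holomorphic function $S$ on $U$ such that
    \begin{equation}
    \label{action}
        S(\omega) = \int_\R\bigl(W(x)-\omega^2\bigr)_+^{1/2}\,dx \quad\text{for } \omega\in I,
    \end{equation}
    and, uniformly for $\omega\in U$ as $\ell\to\infty$,
    \begin{equation}
    \label{kemble}
        (aa^*)(\nu\omega) = 1+e^{2\nu S(\omega)}\bigl(1+\bigO(\nu^{-1})\bigr).
    \end{equation}
\end{prop}
\begin{proof}
    By Lemmas \ref{lemma_domain} and \ref{lemma_contour}, $\xi\mp\omega$ is integrable on the respective rays of $\gamma$, uniformly in $\omega\in U$. Let $\Phi$ be the primitive of $\xi$ along $\gamma$ with $\Phi-\omega x\to0$ at the right end. Then $\Phi+\omega x$ has a limit $\Psi(\omega)$ at the left end, and $\Psi$ is holomorphic on $U$.

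    We apply Lemma \ref{lemma_wkb} with $\sigma=\nu\omega$, $k=\nu\xi$ and $\phi=\nu\Phi$. By Lemma \ref{lemma_contour}, $\Im\phi$ increases along $\gamma$. Furthermore,
    \[q = W_1-\frac{W''}{4\xi^2}-\frac{5(W')^2}{16\xi^4} = \bigO(|W|),\]
    so $\varepsilon=\bigO(\nu^{-1})$. As $|\arg\sigma|<\frac\pi4$, we have $\Im(\sigma x)\to+\infty$ at both ends of $\gamma$. The characterization of $u$ in \S\ref{section_jost} therefore gives
    \[u = (\omega/\xi)^{1/2}e^{i\nu\Phi}\bigl(1+\bigO(\nu^{-1})\bigr) \quad\text{on } \gamma,\]
    where the square root tends to $1$ at the right end. At the left end, it tends to some $\tau\in\{i,-i\}$, which is independent of $\omega$ by continuity. Also at the left end, \eqref{jost_horizon} and \eqref{connection} show that $e^{i\sigma x}u = ae^{2i\sigma x}g^*+bg\to b$. Hence
    \[b(\nu\omega) = \tau e^{i\nu\Psi(\omega)}\bigl(1+\bigO(\nu^{-1})\bigr), \qquad b^*(\nu\omega) = \bar\tau e^{-i\nu\Psi^*(\omega)}\bigl(1+\bigO(\nu^{-1})\bigr).\]
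    By \eqref{flux}, this proves \eqref{kemble} with $S = \frac i2(\Psi-\Psi^*)$.

    Now let $\omega\in I$, so that $S=-\Im\Psi$. The proof of Lemma \ref{lemma_contour} defines $\xi$ as a bounded holomorphic function on the whole region between $\gamma$ and $\R$. The integrals of $\xi\mp\omega = \bigO(|W|)$ over the vertical segments of this region at $\Re x=\pm t$ tend to zero as $t\to\infty$. So Cauchy's theorem gives
    \[\Psi = -\lim_{t\to\infty}\int_{-t}^t\xi(x+i0)\,dx.\]
    Since $\Im\xi(x+i0) = (W(x)-\omega^2)_+^{1/2}$, we obtain \eqref{action}.
\end{proof}

\subsection{The quantization condition and resonance counting}
By \eqref{action}, $S>0$ on $I\setminus\{\omega_0\}$. Using $y$ from \eqref{square} as the variable of integration, we find for $E = \omega_0^2-\omega^2\downarrow0$ that
\[S(\omega) = \int(E-y^2)_+^{1/2}\,\frac{dx}{dy}\,dy = \frac{\pi E}{2\omega_0^2}\bigl(1+o(1)\bigr).\]
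Thus $S(\omega_0)=0$ and $S'(\omega_0) = -\pi/\omega_0$. We can therefore define a holomorphic function $G$ near $z=0$ by
\[S(G(z)) = i\pi z, \qquad G(z) = \omega_0\bigl(1-iz+\bigO(z^2)\bigr).\]
Since $S=S^*$, we have $G(-z)=\overline{G(z)}$ for real $z$. Hence
\begin{equation}
\label{G_expansion}
    \arg G(z) = -z+\bigO(z^3), \qquad |G(z)| = \omega_0+\bigO(z^2), \qquad z\in\R.
\end{equation}
Fix $z_0>0$ so small that $G$ is injective near $\{|z|\leq3z_0\}$, with values in $U$, and $(\arg G)'\leq-\frac12$ on $[-2z_0,2z_0]$. For $n\in\Z$, write $z_{\ell,n} = (n+\frac12)/\nu$.

\begin{prop}
\label{prop_quantization}
    There are $\theta_0,\ell_0>0$ and, for each $\ell\geq\ell_0$, distinct numbers
    \[\sigma_{\ell,n} = \nu\,G(z_{\ell,n})+\bigO(\nu^{-1}), \qquad n\in\Z,\quad |z_{\ell,n}|\leq2z_0,\]
    with error uniform in $n$, such that $\QNM_\ell\cap\Lambda_{\theta_0}$ consists exactly of those $\sigma_{\ell,n}$ which lie in $\Lambda_{\theta_0}$. All of these QNM are simple.
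\end{prop}
\begin{proof}
    For large $\ell$, taking the logarithm of the last factor in \eqref{kemble} gives
    \[(aa^*)(\nu\omega) = 1+e^{2\nu S_\ell(\omega)}, \qquad S_\ell = S+\bigO(\nu^{-2}) \text{ holomorphic on } U.\]
    By Lemma \ref{lemma_flux}, $a^*$ has no zeros with $\Im\sigma\leq0$. So for $\omega\in U$ with $\Im\omega\leq0$, the point $\nu\omega$ is a QNM if and only if
    \begin{equation}
    \label{quantization}
        S_\ell(\omega) = i\pi z_{\ell,n} \quad\text{for some } n\in\Z,
    \end{equation}
    and the multiplicities agree.

    Let $D = G(\{|z|<z_0\})$. Since $S>0$ on the compact set $I\setminus D$, there is $c_1>0$ such that $D\cup\{\omega\in U,\ \Re S>c_1\}$ is a neighborhood of $I$. By Prop.\ \ref{prop_localization}, for $\theta_0$ small and $\ell$ large, this neighborhood contains $\omega=\sigma/\nu$ for every $\sigma\in\QNM_\ell\cap\Lambda_{\theta_0}$. But \eqref{quantization} forces $\Re S(\omega)=\bigO(\nu^{-2})$, so in fact $\omega\in D$.

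    In the variable $z$ given by $\omega=G(z)$, equation \eqref{quantization} reads $z+\bigO(\nu^{-2}) = z_{\ell,n}$. A solution with $|z|<z_0$ requires $|z_{\ell,n}|\leq2z_0$. Conversely, for each such $n$, Rouch\'e's theorem gives exactly one solution in $|z|<3z_0$. It is simple and satisfies $z = z_{\ell,n}+\bigO(\nu^{-2})$. We define $\sigma_{\ell,n} = \nu G(z)$ with this $z$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm_counting}]
    For small $\theta\in(0,\theta_0]$, let $z_\theta\in(0,z_0)$ be the solution of $\arg G(z_\theta)=-\theta$. By Prop.\ \ref{prop_localization}, only $\ell\leq13\lambda$ contribute to $N_\theta(\lambda)$, and the angular momenta $\ell<\ell_0$ contribute $\bigO(1)$. For $\ell\geq\ell_0$, Prop.\ \ref{prop_quantization} gives
    \[\arg\sigma_{\ell,n} = \arg G(z_{\ell,n})+\bigO(\nu^{-2}), \qquad |\sigma_{\ell,n}| = \nu|G(z_{\ell,n})|+\bigO(1).\]
    The points $z_{\ell,n}$ are $1/\nu$ apart and $(\arg G)'\leq-\frac12$. Hence $\sigma_{\ell,n}\in\Lambda_\theta$ is equivalent to $0\leq z_{\ell,n}\leq z_\theta$, apart from $\bigO(1)$ values of $n$ for each $\ell$. Counted with the weight $2\ell+1=2\nu$, these exceptions contribute $\bigO(\lambda^2)$. Therefore, for some $C>0$,
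    \[M(\lambda-C)-C\lambda^2\leq N_\theta(\lambda)\leq M(\lambda+C)+C\lambda^2,\]
    where $M(\lambda)$ is the sum of $2\nu$ over the points $(\nu,n+\frac12)\in(\Z+\frac12)^2$ which lie in the dilate $\lambda K$ of
    \[K = \bigl\{(s,sz),\ 0\leq z\leq z_\theta,\ 0\leq s\leq|G(z)|^{-1}\bigr\}.\]

    The weight $2\nu$ is the integral of $2s\,ds\,dt$ over the unit square centered at $(\nu,n+\frac12)$. As $K$ has piecewise smooth boundary, only $\bigO(\lambda)$ of these squares meet the boundary of $\lambda K$, and each of them contributes $\bigO(\lambda)$. So
    \[M(\lambda) = \lambda^3\iint_K2s\,ds\,dt+\bigO(\lambda^2) = \frac23\lambda^3\int_0^{z_\theta}\frac{dz}{|G(z)|^3}+\bigO(\lambda^2),\]
    and the same asymptotics hold for $N_\theta(\lambda)$. Restoring the mass replaces $\lambda$ by $2m\lambda$, which gives
    \begin{equation}
    \label{constant}
        C_{\theta,m} = \frac{16m^3}{3}\int_0^{z_\theta}\frac{dz}{|G(z)|^3}.
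    \end{equation}
    By \eqref{G_expansion}, $z_\theta = \theta+\bigO(\theta^3)$, and so
    \[C_{\theta,m} = \tfrac{16}3m^3\omega_0^{-3}\theta+\bigO(\theta^3) = 54\sqrt3\,m^3\theta+\bigO(\theta^3). \qedhere\]
\end{proof}

\end{document}
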